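# Hyperconvexity of pseudoconvex domains with continuous boundary, via inscribed ellipses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Wang and Yang that every bounded pseudoconvex domain in $\mathbb C^n$ with continuous boundary is hyperconvex. The largest inscribed ellipse with foci $z$ and $z+v$ gives an explicit local plurisubharmonic barrier. The proof uses neither Poletsky's theory of discs nor the localization theorem of Kerzman and Rosay.

## 1. Introduction

An open set $\Omega\subset\mathbb C^n$ is *pseudoconvex* if it carries a continuous plurisubharmonic (psh) function $\psi$ whose sublevel sets $\{\psi\le C\}$ are all compact. A bounded domain is *hyperconvex* if it carries a continuous negative psh function tending to $0$ at the boundary.

A domain $\Omega$ has *continuous boundary* if every $p\in\partial\Omega$ has an open neighbourhood $W$ in which, after a complex affine change of coordinates,

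$$
\Omega\cap W=\{z\in W: d(z)>0\},\qquad d(z)=g(z',\operatorname{Re}z_n)-\operatorname{Im}z_n. \tag{1}
$$

Here $z=(z',z_n)$ and $g$ is continuous.

**Theorem** (Wang–Yang [WY]). *Every bounded pseudoconvex domain in $\mathbb C^n$ with continuous boundary is hyperconvex.*

### Previous results

Hyperconvexity was proved for $C^2$ boundaries by Diederich and Fornæss [DF], for $C^1$ boundaries by Kerzman and Rosay [KR], for Lipschitz boundaries by Demailly [D], for log-Lipschitz boundaries by Avelin, Hed and Persson [AHP], and for Hölder boundaries by Chen [C].

The proof of the continuous case in [WY] starts from the Poletsky–Edigarian disc formula for the pluricomplex Green function [P, E]. It deforms the discs by the Joukowski map $J(\lambda)=(2-\lambda-\lambda^{-1})/4$ composed with a Blaschke product.

That proof is taken from the AI-generated manuscript [G], which I know only through its description in [WY]. According to that description, [G] also contains several earlier proofs. One uses the Poisson disc formula. The others use a psh variation property of the nome of simply connected plane domains, derived from a curvature formula or from a Joukowski double cover.

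The simplest proof I know of is the later one by Harz [H]. He applies Poletsky's theorem on Poisson envelopes to $-d$, and obtains the boundary values of the envelope by deforming a sequence of nearly extremal discs. Both [WY] and [H] conclude by citing the localization theorem [KR, Proposition 1.1] and a hyperconvexity criterion of Błocki (in [H], this is [B, Theorem 1.6]).

### What is new

1. **An explicit barrier replaces the disc formula.** For a short vector $v$ pointing into $\Omega$, the function
$$
-\min\{|\operatorname{Im}\zeta| : z+(\sin^2\zeta)\,v\notin\Omega\}
$$
is a local barrier. Its sign and boundary values can be read off from the definition. Its plurisubharmonicity is checked directly on affine discs (Lemma 1). This removes Poletsky's theory, the deep input of [WY] and [H], and also the estimates on nearly extremal discs.

2. **A direct argument passes from local barriers to hyperconvexity** (Lemma 2). It uses one barrier at one well-chosen point, with no covering of the boundary and no cut-off functions.

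A reader who accepts [KR] and [B], as the earlier proofs do, needs only Sections 2 and 3. With Section 4, the entire proof rests on Weierstrass approximation and the first properties of psh functions: the maximum principle, upper regularization and gluing (see [K, Chapter 2]).

### Sources of the ideas

Since $\sin^2\zeta=J(e^{2i\zeta})$, our auxiliary function is the Joukowski map of [G, WY], in essentially the periodic form used in [H]. The proof of Lemma 1 adapts the classical argument for the Hartogs radius and the boundary distance (cf. [Hö, Theorem 2.6.7]). The envelope in Section 4 is a global analogue of the one in [H]. The use of a large multiple of the barrier there follows Bouligand's lemma in potential theory, and the continuity step is Walsh's translation argument [W].

## 2. The largest inscribed ellipse

Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex open set, and fix $v\in\mathbb C^n\setminus\{0\}$. For $z\in\mathbb C^n$ put

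$$
\rho(z)=\min\{|\operatorname{Im}\zeta| : \zeta\in\mathbb C,\ z+(\sin^2\zeta)\,v\notin\Omega\}. \tag{2}
$$

Such $\zeta$ exist because $\Omega$ is bounded. By periodicity we may restrict to $0\le\operatorname{Re}\zeta\le\pi$. Since $\mathbb C^n\setminus\Omega$ is closed, compactness then shows that the minimum is attained and that $\rho$ is lower semicontinuous. As $\sin^2$ maps $\mathbb R$ onto $[0,1]$, the open set $\{\rho>0\}$ is

$$
\Omega_v=\{z: z+tv\in\Omega\ \text{ for all } 0\le t\le1\}.
$$

Geometrically, $\sin^2$ maps horizontal lines to ellipses with foci $0$ and $1$. So $\rho(z)$ measures the largest solid ellipse in $\Omega\cap(z+\mathbb Cv)$ with foci $z$ and $z+v$.

**Lemma 1.** *The function $-\rho$ is psh on $\Omega_v$.*

*Proof.* Let $\{a+\lambda b:|\lambda|\le1\}\subset\Omega_v$. We must show that

$$
\rho(a)\ge\frac1{2\pi}\int_0^{2\pi}\rho(a+e^{i\theta}b)\,d\theta. \tag{3}
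$$

Let $P$ be a holomorphic polynomial with $0\le\operatorname{Im}P(\lambda)<\rho(a+\lambda b)$ for $|\lambda|=1$. Fix $x\in\mathbb R$ and consider the discs

$$
f_s(\lambda)=a+\lambda b+\sin^2\!\big(x+sP(\lambda)\big)\,v,\qquad |\lambda|\le1,\quad 0\le s\le1 .
$$

The disc $f_0$ lies in $\Omega$, since $\sin^2x\in[0,1]$. The boundary of every $f_s$ lies in $\Omega$, by (2).

Hence every $f_s$ lies in $\Omega$, by the usual continuity argument. Indeed, the set of $s$ for which this holds is open and contains $0$. It is also closed: by the maximum principle these discs stay in the compact set $\{\psi\le C\}$, where $C$ is the maximum of $\psi(f_s(\lambda))$ over $|\lambda|=1$ and $0\le s\le1$.

In particular $f_s(0)\in\Omega$ for all $x$ and $s$. The points $x+sP(0)$ fill the strip $0\le\operatorname{Im}\zeta\le\operatorname{Im}P(0)$, and $\sin^2$ is even. Therefore

$$
\rho(a)\ge\operatorname{Im}P(0)=\frac1{2\pi}\int_0^{2\pi}\operatorname{Im}P(e^{i\theta})\,d\theta .
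$$

The positive lower semicontinuous function $\rho(a+e^{i\theta}b)$ is an increasing limit of positive continuous functions. Each of these is uniformly approximated from below by positive trigonometric polynomials, which have the form $\operatorname{Im}P(e^{i\theta})$. Taking the supremum over $P$ gives (3). ∎

## 3. Proof of the theorem

Let $p\in\partial\Omega$, and take $W$ and $d$ as in (1). Then $d=0$ on $\partial\Omega\cap W$. Choose a small $c>0$ and put $v=(0,\dots,0,-ic)$. Then choose a ball $U$ about $p$ so small that

$$
d(z)<c\quad\text{and}\quad z+tv\in W\qquad\text{for } z\in U,\ -1\le t\le1 .
$$

For these $z$ and $t$ we have $d(z+tv)=d(z)+ct$. So every $z\in\Omega\cap U$ satisfies

$$
z\in\Omega_v\qquad\text{and}\qquad z-\frac{d(z)}{c}\,v\notin\Omega .
$$

Since $\sin^2(iy)=-\sinh^2y$, the point $\zeta=i\operatorname{arsinh}\sqrt{d(z)/c}$ is admissible in (2). Hence

$$
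0<\rho(z)\le\sqrt{d(z)/c},\qquad z\in\Omega\cap U. \tag{4}
$$

By Lemma 1 and (4), $u=-\rho$ is a negative psh function on $\Omega\cap U$ that tends to $0$ at every point of $\partial\Omega\cap U$. The theorem now follows from Lemma 2 below. ∎

## 4. Local barriers suffice

For barriers tending to $0$ on all of $\partial\Omega\cap U$, as ours do, the next lemma is the known consequence of [KR] and [B] used in [H]. We prove it directly.

**Lemma 2.** *Let $\Omega\subset\mathbb C^n$ be a bounded domain. Suppose that every $p\in\partial\Omega$ has an open neighbourhood $U$ and a psh function $u<0$ on $\Omega\cap U$ with $u(z)\to0$ as $z\to p$. Then $\Omega$ is hyperconvex.*

*Proof.* Put $\delta(z)=\operatorname{dist}(z,\mathbb C^n\setminus\Omega)$ and $R=\max\delta$. Let $\omega$ be the supremum of all psh functions on $\Omega$ that are $\le-\delta$. Its upper regularization is again such a function. Thus $\omega$ is psh, and $-R\le\omega\le-\delta<0$ on $\Omega$. We use the following comparison twice.

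> $(*)$ Let $G\subset\Omega$ be open and let $w\le-\delta$ be psh on $G$. If $\limsup_{z\to q}w(z)\le\omega(q)$ for all $q\in\Omega\cap\partial G$, then $w\le\omega$ on $G$.

Indeed, the function equal to $\max(\omega,w)$ on $G$ and to $\omega$ elsewhere is psh by gluing, and it is $\le-\delta$.

*Step 1: $\omega$ tends to $0$ at $\partial\Omega$.* The function $m(q)=\liminf_{\Omega\ni z\to q}\omega(z)$ is bounded and lower semicontinuous on $\partial\Omega$. Suppose it is negative somewhere. For small $\eta>0$, the function $m(q)-\eta|q|^2$ then attains its minimum over $\partial\Omega$ at a point $p$ with $m(p)<0$. Take $U$ and $u$ for this $p$.

Let $B$ be the open ball of radius $r$ about $p$, and put

$$
h(z)=m(p)+\eta\big(|z|^2-|p|^2-|z-p|^2+r^2/2\big).
$$

The function $h$ is real affine, and $h(p)>m(p)$. By the choice of $p$, we have $h<m$ on $\partial\Omega\cap\partial B$. Since $m(p)<0=\delta(p)$, we can fix $r$ so small that $\overline B\subset U$ and $h<-\delta$ on $\overline B$.

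The set $S=\{z\in\Omega\cap\partial B:\omega(z)<h(z)\}$ has no limit point on $\partial\Omega$, since $m\le h$ would hold at such a point. So $\overline S$ is a compact subset of $\Omega\cap U$, and there is $M>0$ with $Mu\le-R$ on $S$.

The function $w=h+Mu$ is psh on $\Omega\cap U$, and $w\le\omega$ on $\Omega\cap\partial B$: on $S$ we have $w\le-R\le\omega$, and off $S$ we have $w\le h\le\omega$. By $(*)$, $w\le\omega$ on $\Omega\cap B$. Letting $z\to p$ gives $h(p)\le m(p)$, a contradiction.

*Step 2: $\omega$ is continuous.* By Step 1,

$$
\varepsilon(t):=\sup\{-\omega(z):z\in\Omega,\ \delta(z)\le t\}\longrightarrow0\qquad\text{as } t\downarrow0 .
$$

For $y\in\mathbb C^n\setminus\{0\}$ put

$$
G=\Omega\cap(\Omega-y),\qquad w(z)=\omega(z+y)-|y|-\varepsilon(|y|).
$$

Then $w\le-\delta$ on $G$, because $\delta$ is $1$-Lipschitz. If $q\in\Omega\cap\partial G$, then $q+y\notin\Omega$, so $\delta(q)\le|y|$ and $\omega(q)\ge-\varepsilon(|y|)\ge\sup_G w$. By $(*)$,

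$$
\omega(z+y)-\omega(z)\le|y|+\varepsilon(|y|)\qquad\text{whenever } z,\,z+y\in\Omega .
$$

Thus $\omega$ is a continuous negative psh function tending to $0$ at $\partial\Omega$. ∎

## 5. Two remarks

**Holomorphic charts.** The proof also works when (1) holds only in local holomorphic coordinates, which is the "simple boundary" condition of [NRS]. Take $W$ to be a small coordinate ball, and apply Sections 2 and 3 to the pseudoconvex open set $\Omega\cap W$ in those coordinates.

**The square-root estimate.** Inequality (4) recovers the local Green function estimate of [WY], apart from its explicit constant. Let $a\in\Omega\cap U$, let $D$ be the component of $\Omega\cap U$ containing $a$, and let $K\subset D$ be a closed ball about $a$. Put $L(z)=\log(|z-a|/\operatorname{diam}D)$, and choose $C>0$ with $-C\rho\le L$ on $\partial K$.

The function equal to $L$ on $K$ and to $\max(L,-C\rho)$ on $D\setminus K$ is negative and psh, with a logarithmic pole at $a$. So the pluricomplex Green function satisfies $G_D(\cdot,a)\ge-C\rho$ on $D\setminus K$. Since $d$ has a positive minimum on $K$, (4) gives $1-e^{G_D(z,a)}\le C'\sqrt{d(z)}$ on $D$.

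## References

[AHP] B. Avelin, L. Hed, H. Persson, *A note on the hyperconvexity of pseudoconvex domains beyond Lipschitz regularity*, Potential Anal. **43** (2015), 531–545.

[B] Z. Błocki, *The complex Monge–Ampère operator in hyperconvex domains*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **23** (1996), 721–747.

[C] B.-Y. Chen, *Every bounded pseudoconvex domain with Hölder boundary is hyperconvex*, Bull. Lond. Math. Soc. **53** (2021), 1009–1015.

[D] J.-P. Demailly, *Mesures de Monge–Ampère et mesures pluriharmoniques*, Math. Z. **194** (1987), 519–564.

[DF] K. Diederich, J. E. Fornæss, *Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions*, Invent. Math. **39** (1977), 129–141.

[E] A. Edigarian, *On definitions of the pluricomplex Green function*, Ann. Polon. Math. **67** (1997), 233–246.

[G] GPT-5.6 Sol and GPT-6 Astra, *The elliptic nome, condenser capacity, and hyperconvexity*, manuscript, xuwa.folk.ntnu.no/res/nome.pdf (as cited in [WY]).

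[H] T. Harz, *An answer to "Hyperconvexity of pseudoconvex domains with continuous boundaries" by X. Wang and C. Yang*, arXiv:2611.33755.

[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[K] M. Klimek, *Pluripotential Theory*, Oxford University Press, 1991.

[KR] N. Kerzman, J.-P. Rosay, *Fonctions plurisousharmoniques d'exhaustion bornées et domaines taut*, Math. Ann. **257** (1981), 171–184.

[NRS] S. Nemirovski, J. Reppekus, N. Shcherbina, *Hulls and boundaries*, arXiv:2605.25800.

[P] E. A. Poletsky, *Plurisubharmonic functions as solutions of variational problems*, Proc. Sympos. Pure Math. **52**, Part 1, Amer. Math. Soc., 1991, 163–171.

[W] J. B. Walsh, *Continuity of envelopes of plurisubharmonic functions*, J. Math. Mech. **18** (1968), 143–148.

[WY] X. Wang, C. Yang, *Hyperconvexity of pseudoconvex domains with continuous boundaries*, arXiv:2611.30768.
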